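\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Sen}{\mathbf{D}_{\mathrm{Sen}}}
\newcommand{\hot}{\widehat{\otimes}}

\title{$p$-adic limits of two dimensional trianguline representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

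\begin{document}

\begin{abstract}
We determine which two dimensional $p$-adic representations of $\mathrm{Gal}(\Qpb/\Qp)$ are $p$-adic limits of trianguline ones, up to a Diophantine condition which arises only when the Sen weights differ by a $p$-adic integer. The answer does not involve the Frobenius: a Sen weight has to be an approximate eigenvalue of Berger's differential operator on the $(\varphi,\Gamma)$-module. When the Sen weights do not differ by a $p$-adic integer, we construct, locally on the deformation space, an analytic function $f$ such that the trianguline locus is $f^{-1}(\Z)$ and its closure is $f^{-1}(\Zp)$. The proofs combine the theory of $p$-adic differential equations, an Euler characteristic argument and an iteration with small divisors.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}
\subsection{Introduction}
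Fix a prime $p$. Let $\mathfrak{X}$ be the set of isomorphism classes of continuous semi-simple representations $G_{\Qp}\rightarrow\mathrm{GL}_2(\Qpb)$. We give it the $p$-adic topology, that is, the topology of uniform convergence of traces.

Colmez (\cite{Co08}) called $V\in\mathfrak{X}$ trianguline if its $(\varphi,\Gamma)$-module over the Robba ring is an extension of modules of rank one. By Kisin's theorem (\cite{Ki03}), overconvergent eigenforms of finite slope give such representations. The trianguline locus is the local analogue of the infinite fern of Gouv\^ea-Mazur (\cite{GM98}). It is Zariski dense in the deformation spaces (\cite{Co08}, \cite{Ki10}, and \cite{BIP23} in general), but not every representation belongs to it (\cite{BC10}).

The problem studied here is to describe the closure of this locus in the $p$-adic topology. It is the local form of the problem of approximating eigenforms of infinite slope by eigenforms of finite slope. Coleman-Stein (\cite{CS04}) took up that problem after a question of Jochnowitz, and found both forms which can be approximated and forms which cannot.

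The known results on limits keep the slope bounded, or assume that the representations move in an analytic family. This is so for Berger's theorem on crystalline representations of bounded weights (\cite{Ber04}), for the global triangulation theorem (\cite{KPX14}), for the properness of the eigencurve (\cite{DL16}), and for the description of semi-stable representations as limits of crystalline ones (\cite{CGY21}). In all these cases the limit is again trianguline. To our knowledge, the literature contains no criterion for general limits.

\subsection{The closure of the trianguline locus}
Reducible representations are trianguline, so let $V$ be irreducible. Let $w_1,w_2$ be its Sen weights and $D$ its $(\varphi,\Gamma)$-module. For an interval $J\subseteq(0,\infty)$ close to $0$, let $D^J$ be the module of sections of $D$ on the annulus $v(T)\in J$. The Lie algebra of $\Gamma$ acts on $D^J$ by Berger's operator $\nabla$ (\cite{Ber02}). We call $J$ \emph{thin} if it has non-empty interior and $t=\log(1+T)$ has no zero with valuation in the closure of $J$. For such $J$ and any constant $w$, the operator $(\nabla-w)/(t(1+T))$ makes $D^J$ a differential module, which we denote by $(D^J,\nabla-w)$.

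We say that $V$ \emph{satisfies} (S) \emph{on} an open thin interval $J$ if the Sen weights can be numbered so that
$$\inf_{0\neq y\in D^{[\rho,\rho]}\otimes\Qpb}\frac{|(\nabla-w_1)y|}{|y|}=0\qquad\text{for every }\rho\in J.$$
We call $\lambda\in\Qpb$ \emph{Diophantine} if there is $\tau<1$ such that $v(\lambda+k)\leq|k|^{\tau}$ for all but finitely many $k\in\Z$. This holds for every $\lambda\notin\Zp$, for every $\lambda$ algebraic over $\mathbb{Q}$, and for all $\lambda\in\Zp$ outside a set of measure zero.

\begin{thm}\label{A}
Let $V\in\mathfrak{X}$ be irreducible.
\begin{itemize}
\item[(1)] If $V$ is a limit of trianguline representations, then $V$ satisfies {\rm(S)} on every open thin interval sufficiently close to $0$.
\item[(2)] If $w_1-w_2\notin\Zp$ and $V$ satisfies {\rm(S)} on some interval, then $V$ is a limit of trianguline representations.
\item[(3)] If $w_1-w_2\in\Zp$ and $V$ satisfies {\rm(S)} on $J$, then $(D^J,\nabla-w_1)$ satisfies the Robba condition. If the difference of its two exponents is Diophantine, then $V$ is a limit of trianguline representations.
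\end{itemize}
\end{thm}

\begin{rem}
The exponents in (3) are those of Christol-Mebkhout; see \S\ref{floq}. The theorem solves the problem completely on the open set where $w_1-w_2\notin\Zp$. It leaves one case open, namely case (3) when the difference of the exponents is not Diophantine. We have no proof of sufficiency there.
\end{rem}

In case (2) we can describe the closure precisely. A neighbourhood of an irreducible $V$ in $\mathfrak{X}$ is a five dimensional polydisc. We call $V$ \emph{induced} if $V\simeq V\otimes\nu$, where $\nu$ is the unramified quadratic character.

\begin{thm}\label{B}
Let $V\in\mathfrak{X}$ be irreducible with $w_1-w_2\notin\Zp$, and assume that it is a limit of trianguline representations. Then there are a polydisc $U$ around $V$ and an analytic function $f$ on $U$ with the following properties.
\begin{itemize}
\item[(1)] The trianguline locus of $U$ is $f^{-1}(\Z)$.
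\item[(2)] Its closure in $U$ is $f^{-1}(\Zp)$.
\item[(3)] The differential $df$ is non-zero at every point which is not induced.
\end{itemize}
\end{thm}

\begin{rem}
Thus the trianguline locus is nowhere dense in $U$. Each of its hypersurfaces $f=m$ is a limit of others, and the closure contains uncountably many hypersurfaces without a trianguline point. The same description holds in any smooth connected family mapping to $U$ on which $f$ is not constant, for example in a piece of a global deformation space.
\end{rem}

Recall that $V$ is crystabelline if it becomes crystalline over an abelian extension of $\Qp$.

\begin{corollary}\label{C}
An irreducible limit of crystabelline representations has Sen weights in $\Zp$ and satisfies {\rm(S)}. Conversely, an irreducible $V$ with these two properties is a limit of crystabelline representations if the difference of its exponents is Diophantine and is not an integer.
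\end{corollary}

\subsection{Triangulations without the Frobenius}
If $V$ is trianguline, then a Sen weight is an eigenvalue of $\nabla$, and (1) of Theorem \ref{A} follows by continuity. The converse has three steps.

First, the structure theory of differential modules (\cite{CM97}, \cite{Ke10}) gives a basis of $D^J$ in which $\Gamma$ acts by constant matrices. Secondly, we show that a solution of $\nabla y=w_1y$ on a single thin annulus then forces a triangulation (Theorem \ref{crit}). This is an Euler characteristic argument. It is modelled on the classical fact that a rank two local system on $\mathbb{P}^1\setminus\{0,1,\infty\}$ is reducible if each local monodromy has a fixed vector (see \cite{Ka96}). Thirdly, we construct a hypersurface through $V$ on which $D^J$ is constant up to twist, by Moser's method of counterterms (\cite{Mo67}). Moving the Sen weights along it, we reach points to which the second step applies.

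\subsection*{Notation.}
The valuation $v$ satisfies $v(p)=1$. We write $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\gamma^{\Zp}$ with $\Delta$ finite, and $\chi$ for the cyclotomic character. The coefficient field $L$ is finite over $\Qp$ and is enlarged whenever necessary. In particular, ``trianguline'' means trianguline after enlarging $L$.

The weights of a finite dimensional continuous representation of $\Gamma$ are the eigenvalues of $\log\gamma/\log\chi(\gamma)$. The Sen weight of $\chi$ is $1$. For an $L[\Gamma]$-module $X$, we write $\rH^i(\Gamma,X)$ for the cohomology of $[X^\Delta\xrightarrow{\gamma-1}X^\Delta]$.

\section{$(\varphi,\Gamma)$-modules on a thin annulus}
This section concerns a single $(\varphi,\Gamma)$-module. We collect standard facts in \S\ref{rec} and analyse $\nabla$ on functions in \S\ref{ann}. The constant bases are constructed in \S\ref{floq}. In \S\ref{coh} we compute Galois cohomology from two annuli, and in \S\ref{cri} we deduce the criterion for a triangulation.

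\subsection{$(\varphi,\Gamma)$-modules and their families}\label{rec}
For an interval $I\subseteq(0,\infty)$, let $\cO^I$ be the ring of Laurent series over $L$ converging for $v(T)\in I$. For closed $I$, let $v_I$ be the minimum of the Gauss valuations at the points of $I$. The Robba ring is $\cR=\bigcup_r\cO^{(0,r]}$.

A $(\varphi,\Gamma)$-module $M$ over $\cR$ has a model $M^{(0,r]}$ for small $r<1/(p-1)$. For $I\subseteq(0,r]$ it gives a free $\cO^I$-module $M^I$ and a map $\varphi:M^I\rightarrow M^{I/p}$ sending bases to bases. For $\alpha\in L^\times$, let $M_\alpha$ be $M$ with $\varphi$ multiplied by $\alpha$.

For closed $I$, the operator $\gamma^{p^m}-1$ on $M^I$ tends to $0$ in norm, uniformly on the circles of $I$. Hence $\nabla=\log(\gamma^{p^m})/\log\chi(\gamma^{p^m})$ is a bounded operator (\cite{Ber02}), and
\begin{equation}\label{mu}
\nabla=(\gamma-1)\mu\quad\text{for a bounded operator $\mu$ commuting with $\Gamma$.}
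\end{equation}
On functions, $\nabla=t(1+T)\frac{d}{dT}$.

Every eigenvector $y\in M$ of $\varphi$ lies in $M^{(0,r]}$. Indeed, $\varphi y=\alpha y$ gives $y=\alpha\psi(y)$, and the left inverse $\psi$ of $\varphi$ maps $M^{(0,r'/p]}$ to $M^{(0,r']}$ for $r'\leq r$. A module of rank one has a basis which is an eigenvector of $\varphi$ and $\Gamma$ (\cite{Co08}). Hence the following hold for $D$ of rank two.
\begin{itemize}
\item[(a)] If $D$ is trianguline, then one of its Sen weights is an eigenvalue of $\nabla$ on $D^{(0,r]}$.
\item[(b)] The module $\det D^{(0,r]}$ has a basis on which $\nabla$ acts by $w_1+w_2$.
\end{itemize}

Let $\rH^i(M)$ be the cohomology of the Herr complex of $M$. We use Liu's theorem (\cite{Li08}): these spaces are finite dimensional, their Euler characteristic is $-\mathrm{rank}\,M$, and $\rH^2(M)$ is dual to $\rH^0(M^\vee(1))$. For \'etale $M$ they agree with Galois cohomology.

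Let $V\in\mathfrak{X}$ be irreducible. Then $\rH^2(G_{\Qp},\ad V)=0$, since $V\not\simeq V(1)$. So the space of pseudocharacters (\cite{Ch14}) is smooth at $V$, with tangent space
$$\rH^1(G_{\Qp},\ad V)=\rH^1(G_{\Qp},\ad^0V)\oplus\rH^1(G_{\Qp},L)$$
of dimension $3+2$. The small closed polydiscs $U=\mathrm{Sp}\,A$ around $x_0=V$ form a basis of neighbourhoods of $V$ in $\mathfrak{X}$. They carry a universal family $(V_x)_{x\in U}$ of irreducible representations. By Berger-Colmez (\cite{BC08}), there are $r>0$ and a finite projective $(\varphi,\Gamma)$-module $D_U$ over $A\hot\cO^{(0,r]}$ whose fibres are the modules $D_x^{(0,r]}$ of the $V_x$. The Sen polynomial has coefficients in $A$, so
$$s=w_1+w_2\qquad\text{and}\qquad\disc=(w_1-w_2)^2$$
are analytic functions on $U$. For closed $J$, a basis of $D_{x_0}^J$ lifts to a basis of $D_U^J$ after shrinking $U$.

The induced points form a Zariski closed subset of $U$, defined by $\tr V_x(g)=0$ for $\nu(g)=-1$. Its tangent vectors are fixed by twisting by $\nu$, so they lie in $\rH^1(G_{\Qp},L\oplus L(\nu))$. Hence this subset has dimension at most $3$.

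\subsection{the operator $\nabla$ on functions}\label{ann}
Put $s_n=1/(p^{n-1}(p-1))$. The closure of a thin interval $J\subseteq(0,r]$ lies in $(s_{n+1},s_n)$ for some $n\geq1$. Put $z=p^nt=\log(1+\varphi^n(T))$. On the annulus of $J$ we have
\begin{equation}\label{z}
z=T^{p^n}(1+g)\ \text{ with }|g|<1,\qquad v(z)\in p^nJ\subseteq\Bigl(\frac1{p-1},\frac p{p-1}\Bigr).
\end{equation}
The logarithm is an isometry in this range. So $\varphi^n(\cO^{p^nJ})$ is the ring $\mathcal{Z}^J$ of Laurent series in $z$ converging for $v(z)\in p^nJ$, and
$$\cO^J=\mathcal{Z}^J\oplus\mathcal{Y}^J,\qquad\mathcal{Y}^J=\bigoplus_{0<j<p^n}(1+T)^j\mathcal{Z}^J.$$
Both $\mathcal{Z}^J$ and $\mathcal{Y}^J$ are stable under $\Gamma$, which acts on $z$ by $\chi$. All the projections are bounded, uniformly on the circles of $J$.

For $a\in L$, put $\overline{v}(a)=\int_{\Zp}v(a+y)\,dy$. We say that $J$ is \emph{generic for} $a$ if the closure of $p^nJ$ does not meet $\overline{v}(a)+\Z$. This can be achieved by shrinking $J$, and it passes from $J$ to $J/p$. It is automatic for $a\in\Zp$, where $\overline{v}(a)=1/(p-1)$.

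\begin{lemma}\label{Y}
If $J$ is generic for $a$, then $\nabla+a$ is bijective on $\mathcal{Y}^J$, and its inverse is bounded uniformly on the circles of $J$. For any thin $J$, the generalized kernel of $\nabla+a$ on $\cO^J$ is $Lz^{-a}$ if $a\in\Z$, and is zero otherwise.
\end{lemma}

\begin{proof}
On $(1+T)^j\mathcal{Z}^J$, the operator is $\theta+a+cz$, where $\theta=z\frac{d}{dz}$ and $c=j/p^n$. Consider a product of $m$ numbers $a+k$, where $k$ runs over consecutive integers. If $a\in\Zp$, its valuation is at least $v(m!)=m\overline{v}(a)-O(\log m)$. If $a\notin\Zp$, its valuation is $m\overline{v}(a)+O(1)$, because $k\mapsto v(a+k)$ is periodic.

By genericity, $v(cz)-\overline{v}(a)$ has constant non-zero sign on the closure of $J$. If the sign is negative, the estimates show that the powers of $(cz)^{-1}(\theta+a)$ tend to zero. If it is positive, then $a\notin\Zp$, since $v(cz)<1/(p-1)$. In this case $\theta+a$ has a bounded inverse, and the powers of $(\theta+a)^{-1}cz$ tend to zero. In both cases a geometric series inverts $\theta+a+cz$.

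For the last assertion, restrict to a generic subinterval and use $\nabla z^k=kz^k$.
\end{proof}

\begin{lemma}\label{div}
Let $W$ be a finite dimensional representation of $\Gamma$ with Diophantine weights, and let $J$ be generic for all of them. Let $\Sigma$ be the set of integers $k$ such that $-k$ is a weight. Let $P^J\subseteq\cO^J\otimes W$ be the subspace where the coefficients of $z^k$ vanish for all $k\in\Sigma$.
\begin{itemize}
\item[(1)] There are constants $C,c$ with the following property. Let $0<\epsilon\leq1$, and let $J''\subseteq J'\subseteq J$ be closed intervals such that $J'$ contains the $\epsilon$-neighbourhood of $J''$. For $F\in P^{J'}$ there is a unique $X\in P^{J''}$ with $(\gamma-1)X=F$, and
$$v_{J''}(X)\geq v_{J'}(F)-C\epsilon^{-c}.$$
\item[(2)] If $J$ is open, then $\gamma-1$ is bijective on $P^J$.
\item[(3)] If $J$ is closed and no weight lies in $\Zp$, then $\gamma-1$ has a bounded inverse on $\cO^J\otimes W$.
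\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{mu}) it is enough to invert $\nabla$. On $\mathcal{Y}^J\otimes W$ this is Lemma \ref{Y}, after triangulating $W$. On $z^kW$ with $k\notin\Sigma$, the inverse of $\nabla$ lowers valuations by $O(1+|k|^\tau)$ for some $\tau<1$. Restriction from $J'$ to $J''$ raises them by at least $\epsilon|k|$. Since
$$\sup_k\,(C'|k|^\tau-\epsilon|k|)=O(\epsilon^{-\tau/(1-\tau)})$$
for $0<\tau<1$, we obtain (1), and hence (2). In case (3), the inverse on $z^kW$ is bounded independently of $k$.
\end{proof}

\subsection{Floquet spaces}\label{floq}
\begin{defn}
A \emph{Floquet space} of $M$ on a thin interval $J$ is a $\Gamma$-stable $L$-subspace $W\subseteq M^J$ with $\cO^J\otimes_LW=M^J$. Suppose that $W$ has dimension two and weights $a_1,a_2$, and put $\lambda=a_1-a_2$. We call $W$ \emph{admissible} if $\lambda$ is Diophantine, $\lambda\notin\Z\setminus\{0\}$, and $J$ is generic for $\lambda$. We call $W$ \emph{scalar} if $\Gamma$ acts on it by scalars.
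\end{defn}

If $W$ is an admissible Floquet space on $J$, then so is $\varphi(W)$ on $J/p$.

We need the following results on a differential module of rank at most two on the annulus of an open interval $J$. Its generic radii at $\rho$ are normalized so that the largest possible value is $1$. The Robba condition means that they are all equal to $1$ for every $\rho\in J$.
\begin{itemize}
\item[(D1)] The generic radii are the radii of convergence of an optimal basis of solutions in a generic disc. Their logarithms are continuous and piecewise affine in $\rho$ (Theorems 11.9.2 and 11.3.2 of \cite{Ke10}).
\item[(D2)] Suppose that the two radii are distinct everywhere, and that the logarithm of the smaller one is affine. Then on each closed subannulus the module is the direct sum of two modules of rank one with these radii (Theorem 12.4.2 of \cite{Ke10}).
\item[(D3)] Under the Robba condition the module has exponents in $\Zp$. If their differences are non-Liouville, then on each closed subannulus there is a basis in which $T\frac d{dT}$ acts by a constant matrix. Its eigenvalues are the exponents modulo $\Z$ (\cite{CM97}; Theorem 13.6.1 of \cite{Ke10}).
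\end{itemize}
The hypothesis of (D3) is empty in rank one, and holds in rank two if the difference is Diophantine.

\begin{prop}\label{exist}
Assume that $V$ satisfies {\rm(S)} on $J$. If $w_1-w_2\in\Zp$, then $(D^J,\nabla-w_1)$ satisfies the Robba condition; assume in this case that the difference of the exponents is Diophantine. Then $D$ has an admissible Floquet space on a subinterval of $J$, with weights $a_i\in w_i+\Zp$.
\end{prop}

\begin{proof}
We first show that the larger radius is $1$ at every $\rho\in J$. Let $F$ be the completion of $\mathbb{C}_p(T)$ for the Gauss norm at $\rho$, and write the equation as $y'+Hy=0$. By (S), there are $y_m\in F^2$ with $1\leq|y_m|\leq p$ and $y_m'+Hy_m\rightarrow0$. The $k$-th coefficient of the Taylor series $y_m(T+X)$ has norm at most $p|T|^{-k}$. Let $F^*$ be the field of bounded sequences in $F$ modulo those tending to zero along a fixed non-principal ultrafilter. The series $y_m(T+X)$ define a non-zero solution over $F^*$ which converges for $|X|<|T|$. The claim follows from (D1).

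Next we note a consequence of (D3). Suppose that $T\frac d{dT}$ acts by a constant matrix $B$ with eigenvalues in $\Zp$. After multiplying generalized eigenvectors by powers of $T$, we may assume that the eigenvalues lie in $p^n\Zp$. With $g$ as in (\ref{z}), the matrix $(1+g)^{B/p^n}$ then converges. Changing the basis by it turns the connection form $B\,dT/T$ into $p^{-n}B\,dz/z$. In the new basis, $\nabla-w_1$ has the constant matrix $B/p^n$.

Suppose that $w_1-w_2\in\Zp$. By (b) of \S\ref{rec}, the determinant of $(D^J,\nabla-w_1)$ has the solution $(t(T+X)/t(T))^{w_1-w_2}$, which converges on the whole generic disc. So the module is an extension of trivial modules on this disc, and is trivial by integration. This proves the Robba condition. By (D3) and the preceding paragraph, $\nabla$ has a constant matrix on a subinterval. Its eigenvalues $a_i$ lie in $w_i+\Zp$, and their difference is Diophantine. If the difference is a non-zero integer, we make it zero by multiplying one eigenvector by a power of $z$.

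Suppose that $w_1-w_2\notin\Zp$. If the Robba condition held on $J$, the same argument in rank one would give an eigenvector of $\nabla$ in the determinant with eigenvalue in $2w_1+\Zp$. This contradicts (b) and Lemma \ref{Y}. So (D2) applies on a subinterval. The summand of radius $1$ has a basis $e_1$ with $\nabla e_1=a_1e_1$ and $a_1\in w_1+\Zp$. Choose a basis $e_2$ of the other summand such that $e_1\wedge e_2$ is the basis in (b). Then $\nabla e_2=a_2e_2$ with $a_2=w_1+w_2-a_1$.

In both cases, shrink the interval so that it is generic for $a_1-a_2$, and let $W$ be the span of the basis. By Lemma \ref{Y}, $W$ is the sum of the generalized eigenspaces of $\nabla$ for $a_1$ and $a_2$. Hence it is stable under $\Gamma$.
\end{proof}

\subsection{cohomology from two annuli}\label{coh}
Let $J=(a,b)$ be thin, and put $I=(a/p,b)$. Then $I$ contains $J$, $J/p$ and exactly one of the numbers $s_n$. Put
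$$M_I=\varinjlim_kM^{I/p^k},\qquad M_J=\varinjlim_kM^{J/p^k},$$
with transition maps $\varphi$. Restriction from $I/p^k$ to $J/p^k$ defines a map $u:M_I\rightarrow M_J$. Restriction to $J/p^{k+1}$ defines a second map $u':M_I\rightarrow M_J$. We write $\rH^i_I(M)=\rH^i(\Gamma,M_I)$ and $\rH^i_J(M)=\rH^i(\Gamma,M_J)$.

The next lemma is a variant of the familiar computation of $\varphi$-cohomology on a bounded interval (see \cite{KL15}).

\begin{lemma}\label{les}
For each $\alpha\in L^\times$ there is an exact sequence
\begin{align*}
0\rightarrow{}&\rH^0(M_\alpha)\rightarrow\rH^0_I(M)\xrightarrow{\alpha u-u'}\rH^0_J(M)\\
\rightarrow{}&\rH^1(M_\alpha)\rightarrow\rH^1_I(M)\xrightarrow{\alpha u-u'}\rH^1_J(M)\rightarrow\rH^2(M_\alpha)\rightarrow0.
\end{align*}
\end{lemma}

\begin{proof}
Rescaling the $k$-th terms of the inductive systems by $\alpha^{-k}$ reduces us to $\alpha=1$. For $0\leq c<b/p$, put
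$$K(c,b)=[M^{(c,b)}\xrightarrow{\varphi-1}M^{(c,b/p)}].$$
If $c/p\leq c'<c$, the inclusion $K(c',b)\rightarrow K(c,b)$ is a quasi-isomorphism. Indeed, $\varphi$ induces zero on the quotient, and restriction induces an isomorphism
$$M^{(c,b)}/M^{(c',b)}\simeq M^{(c,b/p)}/M^{(c',b/p)}$$
by the splitting of Laurent series. The inclusions have dense image, so the Mittag-Leffler theorem shows that $K(0,b)\rightarrow K(a/p,b)$ is a quasi-isomorphism.

The maps $K(0,b)\rightarrow K(0,b/p)$ given by $\varphi$ and by restriction are $\Gamma$-equivariantly homotopic. The inductive limit along restriction is $[M\xrightarrow{\varphi-1}M]$. The inductive limit along $\varphi$ is quasi-isomorphic to $[M_I\xrightarrow{u-u'}M_J]$. Hence these two complexes have the same $\Gamma$-hypercohomology.
\end{proof}

\begin{lemma}\label{count}
Assume that $M$ has a Floquet space $W$ on $J$ with Diophantine weights, for which $J$ is generic.
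\begin{itemize}
\item[(1)] We have $\rH^i_J(M)=\rH^i(\Gamma,L[z,z^{-1}]\otimes W)$. These spaces have the same finite dimension for $i=0,1$.
\item[(2)] We have $\dim\rH^1_I(M)=\dim\rH^0_I(M)+\mathrm{rank}\,M$.
\item[(3)] Each of $u,u'$ is injective on $\rH^0$ and surjective on $\rH^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{div} (2), applied to every $J/p^k$, proves (1). Then (2) follows from Lemma \ref{les} and the Euler characteristic formula. Restriction of sections is injective and has dense image. By Lemma \ref{div} (2), the coboundaries on $J/p^k$ form a closed subspace of finite codimension. This proves (3).
\end{proof}

Since $t$ is invertible on $J$, we have $(t^kM)_J=M_J$. So the lemma also applies to every $t^kM$.

The quotient $M_I/tM_I$ is the Sen module $\Sen(M)$, on which $\nabla$ induces the Sen operator $\Theta$. The spaces $\rH^i(\Gamma,\Sen(M))$ are the invariants of the kernel and the cokernel of $\Theta$. By Hilbert 90, the dimension of each is the rank of $\mathrm{Ker}\,\Theta$. If $\rH^0_I(M)=0$, we obtain an exact sequence
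\begin{equation}\label{sen}
0\rightarrow\rH^0(\Gamma,\Sen(M))\rightarrow\rH^1_I(tM)\rightarrow\rH^1_I(M)\xrightarrow{\sigma}\rH^1(\Gamma,\Sen(M))\rightarrow0.
\end{equation}
The maps $u,u'$ on $\rH^1_I(tM)$ factor through $\rH^1_I(M)$.

\subsection{a criterion for a triangulation}\label{cri}
\begin{thm}\label{crit}
Let $D$ be of rank two, with an admissible Floquet space $W$ on $J$. Assume that $W$ is scalar, or that a weight of $W$ differs from a Sen weight of $D$ by an integer. Then $D$ is trianguline.
\end{thm}

\begin{proof}
We may assume that $J$ is open. Replace $W$ by some $z^kW$, and twist $D$ by a character of $\Gamma$. In this way we arrange that $W^\Gamma\neq0$ and, in the second case, that $0$ is a Sen weight. The weights of $W$ are now $0$ and $\pm\lambda$, so Lemma \ref{count} applies. The dimension $j$ of $\rH^0_J(D)$ is $1$ or $2$, and it is $2$ if $W$ is scalar.

It suffices to find $\alpha$ and $k$ such that $\rH^0(D_\alpha)\neq0$ or $\rH^2((t^kD)_\alpha)\neq0$. In the first case $D$ has a submodule of rank one, and in the second case $D^\vee$ has one by duality. Its saturation gives a triangulation.

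Suppose that $j=2$. The space $\rH^0_I(D)$ is finite dimensional, so $\rH^0_I(t^kD)=0$ for large $k$. Then $\rH^1_I(t^kD)$ has dimension $2$, and $u,u'$ are isomorphisms from it to $\rH^1_J(D)$. For an eigenvalue $\alpha$ of $u^{-1}u'$, Lemma \ref{les} gives $\rH^2((t^kD)_\alpha)\neq0$.

Suppose that $j=1$. If $\rH^0_I(D)\neq0$, then $u,u'$ are isomorphisms between the lines $\rH^0_I(D)$ and $\rH^0_J(D)$. Hence $\rH^0(D_\alpha)\neq0$ for some $\alpha$. If $\rH^0_I(D)=0$, then $\rH^1_I(tD)$ has dimension $2$. Since $0$ is a Sen weight, (\ref{sen}) shows that the non-zero linear forms $u,u'$ on this space vanish on a common line. So $u'=\alpha u$ for some $\alpha\neq0$, and $\rH^2((tD)_\alpha)\neq0$.
\end{proof}

\section{Deformations of Floquet spaces}
We now let the representation vary. In \S\ref{tra} we show that the Sen weights can move, to first order, while the Floquet space stays fixed. The counterterm theorem of \S\ref{mos} gives an analytic hypersurface on which it stays fixed up to twist. The results of the introduction are proved in \S\ref{pfA} and \S\ref{pfB}.

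\subsection{first order deformations}\label{tra}
Let $V$ be irreducible, and let $W$ be an admissible non-scalar Floquet space of $D$ on an open interval $J$. Put $M=\ad^0D$. Then $\rH^0_J(M)=(\ad^0W)^\Gamma$ is a line, and so is $\rH^1_J(M)$.

Regard $\rH^1(M)$ as the space of first order deformations of $V$ with fixed determinant. It carries two linear forms. The first is $u:\rH^1(M)\rightarrow\rH^1_J(M)$, which gives the class of the induced deformation of the $\Gamma$-module $D_J$. The second is the differential $d(\disc)$.

\begin{lemma}\label{trans}
Assume that $V$ is not induced. Assume also that $V$ is not trianguline or that $W$ is semi-simple. Then $u$ and $d(\disc)$ are linearly independent on $\rH^1(M)$.
\end{lemma}

\begin{proof}
We claim that $\rH^0(M_\alpha)=0$ for every $\alpha\in\Qpb^\times$. Let $y$ be a non-zero element, viewed as an endomorphism of $D$ of trace zero. Then $\det y\in\cR^\Gamma=L$. If $\det y\neq0$, then $\alpha^2=1$ and $y$ is an automorphism. For $\alpha=1$ this contradicts Schur's lemma, and for $\alpha=-1$ it shows that $V$ is induced. If $\det y=0$, then $y$ is nilpotent and its kernel triangulates $D$. Moreover, its restriction to $J$ is a non-zero nilpotent element of $(\ad^0W)^\Gamma$, so $W$ is not semi-simple. This proves the claim.

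The claim gives $\rH^0_I(M)=0$, as in the last paragraph of the proof of Theorem \ref{crit}. So $\rH^1_I(M)$ has dimension $3$. The module $((tM)_\alpha)^\vee(1)$ is isomorphic to $M_{1/(p\alpha)}$, so the claim also gives $\rH^2((tM)_\alpha)=0$ for all $\alpha$. Hence the non-zero forms $u,u'$ are independent on $\rH^1_I(tM)$. By (\ref{sen}), they are independent on $\mathrm{Ker}\,\sigma$.

Let $\Theta^0$ be the trace zero part of the Sen operator of $D$. The target of $\sigma$ has dimension $3$ if $\Theta^0=0$, and dimension $1$ otherwise. Since $\dim\mathrm{Ker}\,\sigma\geq2$, we have $\Theta^0\neq0$, and $u,u',\sigma$ are independent forms on $\rH^1_I(M)$. The image of $\rH^1(M)$ is $\mathrm{Ker}(u-u')$. So $u$ and $\sigma$ are independent on $\rH^1(M)$.

Finally, consider a deformation with Sen operator $\Theta+\varepsilon\Theta'$. Up to a non-zero constant, its image under $\sigma$ is the class of $\Theta'$ modulo the image of $\ad\,\Theta$. This class vanishes if and only if $\tr(\Theta^0\Theta')=0$. Since $\disc=2\,\tr((\Theta^0)^2)$, the forms $\sigma$ and $d(\disc)$ have the same kernel.
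\end{proof}

\subsection{a counterterm theorem}\label{mos}
Let $W$ be a character of $\Gamma$, or an admissible Floquet space on a closed thin interval $J$. Let $\Gamma$ act on $\End W$ by conjugation. The elements of $(\gamma-1)(\End W)^\Delta$ have trace zero. So this subspace has a complement $\mathfrak{c}$ in $(\End W)^\Delta$ which contains the scalars. We have $\dim\mathfrak{c}=\dim(\End W)^\Gamma$. For a Tate algebra $A$ with its Gauss norm, put
$$\mathcal{E}^J=(A\hot\cO^J\otimes\End W)^\Delta.$$

\begin{prop}\label{moser}
Let $J'$ be a closed interval in the interior of $J$. Let $G\in\mathcal{E}^J$, and assume that $v_J(G-1)$ exceeds a constant depending only on $W,J,J'$. Then there are $Q\in(\mathcal{E}^{J'})^\times$ and $\Lambda\in A\otimes\mathfrak{c}$ such that
$$(1-\Lambda)G=Q\,\gamma(Q)^{-1}.$$
The elements $Q-1$ and $\Lambda$ tend to $0$ with $G-1$. They vanish at each point of $\mathrm{Sp}\,A$ at which $G=1$.
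\end{prop}

\begin{proof}
Let $\pi:\mathcal{E}^J\rightarrow A\otimes\mathfrak{c}$ be the $\mathfrak{c}$-component of the coefficient of $z^0$. Choose closed intervals $J=J_1\supseteq J_2\supseteq\cdots\supseteq J'$ such that $J_m$ contains the $\epsilon m^{-2}$-neighbourhood of $J_{m+1}$, for a fixed $\epsilon>0$. We construct $Q_m,E_m\in\mathcal{E}^{J_m}$ and $\Lambda_m\in A\otimes\mathfrak{c}$ with
$$Q_m^{-1}(1-\Lambda_m)G\,\gamma(Q_m)=1+E_m,$$
starting from $Q_1=1$ and $\Lambda_1=0$.

As long as $Q_m$ and $G$ lie in a fixed small neighbourhood of $1$, the endomorphism $\Lambda'\mapsto\pi(Q_m^{-1}\Lambda'G\gamma(Q_m))$ of $A\otimes\mathfrak{c}$ is close to the identity. So there is a unique $\Lambda'$ such that
$$F=E_m-Q_m^{-1}\Lambda'G\,\gamma(Q_m)$$
satisfies $\pi(F)=0$. The valuations of $\Lambda'$ and $F$ are at least $v_{J_m}(E_m)-O(1)$.

Apply Lemma \ref{div} (1) to $\End W$, for which $\Sigma=\{0\}$. On the coefficient of $z^0$, use a fixed right inverse of $\gamma-1$ on $(\gamma-1)(\End W)^\Delta$. We obtain $X\in\mathcal{E}^{J_{m+1}}$ with
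$$X-\gamma(X)=F,\qquad v_{J_{m+1}}(X)\geq v_{J_m}(E_m)-O(m^{2c}).$$
Put $Q_{m+1}=Q_m(1+X)$ and $\Lambda_{m+1}=\Lambda_m+\Lambda'$. Then
$$E_{m+1}=(1+X)^{-1}(1+F)(1+\gamma(X))-1=(1+X)^{-1}F\gamma(X).$$
Hence $v_{J_{m+1}}(E_{m+1})\geq2v_{J_m}(E_m)-C_1m^{2c}$ for a constant $C_1$, and
$$v_{J_m}(E_m)\geq2^{m-1}\Bigl(v_J(G-1)-C_1\sum_{i\geq1}i^{2c}2^{-i}\Bigr).$$
If $v_J(G-1)$ is large, every $X$ is small, so $Q_m$ stays in the required neighbourhood. The sequences $Q_m$ and $\Lambda_m$ converge on $J'$, and their limits have the stated properties.
\end{proof}

We apply this as follows. Let $W$ be an admissible Floquet space for an irreducible $V=V_{x_0}$. After applying a power of $\varphi$ and shrinking, we may assume that $J$ is closed and that $D_U^J$ is defined. Lift $W$ to $D_U^J$. By averaging we can make the lift $\Delta$-equivariant. For small $U$ it identifies $D_U^J$ with $A\hot\cO^J\otimes W$. The element $\gamma$ then acts by
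\begin{equation}\label{G}
y\mapsto G\,\gamma(y),\qquad G\in\mathcal{E}^J,\quad G(x_0)=1.
\end{equation}
Shrinking $U$ makes $G-1$ as small as we wish.

\subsection{limits of trianguline representations}\label{pfA}
\begin{proof}[Proof of Theorem \ref{A}]
We begin with (1). Let $x_m\rightarrow x_0$ be trianguline points of $U$. By (a) of \S\ref{rec}, there are non-zero $y_m\in D_{x_m}^{(0,r]}$ with $\nabla y_m=w^{(m)}y_m$, where $w^{(m)}$ is a Sen weight of $V_{x_m}$. Along a subsequence, $w^{(m)}$ converges to a Sen weight $w_1$ of $V$. Fix $\rho\leq r$ and a basis of $D_U^{[\rho,\rho]}$ near $x_0$. In this basis the matrix of $\nabla$ at $x_m$ converges to its matrix at $x_0$. So the vectors of $D^{[\rho,\rho]}\otimes\Qpb$ with the same coordinates as $y_m$ show that (S) holds.

We prove (2) and (3) together. Proposition \ref{exist} gives the Robba condition in (3). In both cases it gives an admissible Floquet space $W$ with $a_1-w_1\in\Zp$. If $W$ is scalar, then $V$ is itself trianguline by Theorem \ref{crit}. So assume that $W$ is not scalar. Then $\dim\mathfrak{c}=2$.

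Apply Proposition \ref{moser} to (\ref{G}), and let $Z\subseteq U$ be the locus where $\Lambda$ is scalar. It contains $x_0$ and is defined by one equation. Let $Z'$ be a reduced irreducible component of $Z$ through $x_0$. Then $\dim Z'\geq4$. Over $Z'$, the basis $Q$ gives an isomorphism of $\Gamma$-modules
\begin{equation}\label{const}
D_{Z'}^{J'}\simeq(\cO(Z')\hot\cO^{J'})\otimes W\otimes\kappa.
\end{equation}
Here $\kappa:\Gamma/\Delta\rightarrow\cO(Z')^\times$ is the character with $\kappa(\gamma)=(1-\Lambda)^{-1}$. Let $k\in\cO(Z')$ be its weight, so that $k(x_0)=0$.

By (b) of \S\ref{rec} and Lemma \ref{Y}, the function $a_1+a_2+2k-s$ takes integer values on $Z'$. A non-constant analytic function on $Z'$ is an open map on $\Qpb$-points. So this function is constant, and
\begin{equation}\label{k}
k(x)=\tfrac12\bigl(s(x)-s(x_0)\bigr)\qquad(x\in Z').
\end{equation}

Suppose first that $\disc$ is not constant on $Z'$. Choose integers $n_m$ converging $p$-adically to $a_1-w_1$, and put
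$$h_m=w_1-w_2+2(a_1-w_1-n_m).$$
Then $h_m^2\rightarrow\disc(x_0)$. By openness there are $x_m\in Z'$ with $x_m\rightarrow x_0$ and $\disc(x_m)=h_m^2$ for large $m$. The number $\frac12(s(x_m)+h_m)$ is a Sen weight of $V_{x_m}$. By (\ref{k}),
$$a_1+k(x_m)-\tfrac12\bigl(s(x_m)+h_m\bigr)=n_m.$$
Theorem \ref{crit}, applied to the Floquet space $W\otimes\kappa_{x_m}$, shows that $V_{x_m}$ is trianguline.

Suppose next that $\disc$ is constant on $Z'$. The smooth non-induced points of $Z'$ form a non-empty Zariski open subset, because the induced locus has dimension at most $3$. Hence they accumulate at $x_0$. Let $x$ be such a point. The tangent space of $Z'$ at $x$ has dimension at least $4$. So its projection to the three dimensional space $\rH^1(\ad^0D_x)$ has dimension at least $2$. The form $d(\disc)$ vanishes on this projection, and so does $u$ by (\ref{const}). These two forms are therefore dependent, and Lemma \ref{trans} shows that $V_x$ is trianguline.

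In both cases $V$ is a limit of trianguline representations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Crystabelline representations are trianguline and have integer Sen weights. This proves the first assertion.

For the converse, take the trianguline representations $V_m\rightarrow V$ constructed above. Twist them by characters tending to $1$ so that $\det V_m=\det V$. Their Sen weights then lie in $\Zp$, since $h_m\in w_1-w_2+2\Zp$. By (a), (b) and Lemma \ref{Y}, the difference of these weights is congruent to $\pm\lambda$ modulo $\Z$. By hypothesis it is not an integer. So the module of $V_m$ is the unique non-split extension of $\cR(\delta_2)$ by $\cR(\delta_1)$, for characters $\delta_1,\delta_2$ of $\Qp^\times$ with weights in $\Zp$.

For parameters close to $(\delta_1,\delta_2)$, the non-split extension is again \'etale, and its representation is close to $V_m$ (Th\'eor\`eme 3.3 and Proposition 3.17 of \cite{Ch13}). We can choose these parameters to be locally algebraic, with the same values at $p$ and with integer weights $k_1\gg k_2$. Such an extension is de Rham, and becomes semi-stable over a cyclotomic field (\cite{Co08}). The valuations of its Frobenius eigenvalues $\delta_i(p)p^{-k_i}$ differ by more than $1$, so its monodromy operator is zero. Hence it is crystabelline.
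\end{proof}

\subsection{local structure of the closure}\label{pfB}
\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} (1) and Proposition \ref{exist}, there is an admissible Floquet space $W$ with weights $a_i\in w_i+\Zp$. Since $\lambda\notin\Zp$, it is the sum of two distinct characters.

Write $G=1+E$ in (\ref{G}). We look for an off-diagonal $X$ and a diagonal $Y$ in $\mathcal{E}^J$ such that $(1+E)(1+\gamma(X))=(1+X)(1+Y)$. This means that
$$Y=(E+E\gamma(X))_{\mathrm{diag}},\qquad X-\gamma(X)=(E+E\gamma(X))_{\mathrm{off}}-XY.$$
By Lemma \ref{div} (3), the operator $1-\gamma$ has a bounded inverse on off-diagonal matrices. So the contraction principle gives a solution when $U$ is small.

Now apply Proposition \ref{moser} in rank one to each diagonal entry of $1+Y$. We find that $D_U^{J'}$ has a basis on which $\Gamma$ acts by two characters $\eta_1,\eta_2:\Gamma\rightarrow A^\times$. Let $a_1(x),a_2(x)$ be their weights. For small $U$, the function $y\mapsto v(a_1(x)-a_2(x)+y)$ on $\Zp$ does not depend on $x$. So this basis spans an admissible Floquet space at every $x\in U$. The Sen weights are distinct at $x_0$, so they extend to analytic functions $w_1(x),w_2(x)$. Put
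$$f(x)=a_1(x)-w_1(x).$$

By (a) of \S\ref{rec}, Lemma \ref{Y} and Theorem \ref{crit}, the representation $V_x$ is trianguline if and only if $a_i(x)-w_j(x)\in\Z$ for some $i,j$. For $i\neq j$ this number is not in $\Zp$ at $x_0$, and hence not on $U$ if $U$ is small. By (b) and Lemma \ref{Y}, we have $a_2(x)-w_2(x)\equiv-f(x)$ modulo $\Z$. This proves (1).

Let $x$ be a point which is not induced. Its Floquet space is semi-simple. So Lemma \ref{trans} gives a tangent vector $\xi\in\rH^1(\ad^0D_x)$ with $u(\xi)=0$ and $d(\disc)(\xi)\neq0$. The first condition says that $\eta_1,\eta_2$ are constant along $\xi$, so $da_1(\xi)=0$. The second condition, together with $ds(\xi)=0$, gives $dw_1(\xi)\neq0$. Hence $df(\xi)\neq0$, which is (3).

In particular $f$ is not constant, so it is an open map. Since $\Z$ is dense in $\Zp$, the closure of $f^{-1}(\Z)$ is $f^{-1}(\Zp)$. This proves (2).
\end{proof}

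\section*{List of notation}
\begin{itemize}
\item[\S1:] $\mathfrak{X}$, $w_1,w_2$, thin interval, (S), Diophantine, induced, $\Delta$, $\gamma$, $\rH^i(\Gamma,-)$.
\item[\S2.1:] $\cO^I$, $v_I$, $\cR$, $M^I$, $M_\alpha$, $\nabla$, $U$, $D_U$, $s$, $\disc$.
\item[\S2.2:] $s_n$, $z$, $\mathcal{Z}^J$, $\mathcal{Y}^J$, $\overline{v}(a)$, generic interval.
\item[\S2.3:] Floquet space, admissible, scalar, $a_1,a_2$, $\lambda$.
\item[\S2.4:] $M_I$, $M_J$, $u$, $u'$, $\rH^i_I$, $\rH^i_J$, $\Sen$, $\Theta$, $\sigma$.
\item[\S3.2:] $\mathfrak{c}$, $\mathcal{E}^J$, $G$, $Q$, $\Lambda$.
\end{itemize}

\end{document}
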